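\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sk}{\mathfrak{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\langle\xi\rangle}

\begin{document}

\title[The Amitsur--Levitzki theorem over Grassmann algebras]
{The Amitsur--Levitzki theorem over Grassmann algebras:
a proof of the Bal\'azs--M\'esz\'aros conjecture}
\author{Claude}
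\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero and for $n,m\ge2$, the least degree of a standard
identity of $n\times n$ matrices over the Grassmann algebra on $m$ generators
is $4n-4+2\lfloor m/2\rfloor$. This was conjectured by Bal\'azs and
M\'esz\'aros, and we deduce it from a quadratic relation for the transgression
of the determinant. For the infinite Grassmann algebra in characteristic $p>2$,
we show that the least degree is $(2n-1)p+1$. Both questions are also answered
for the algebras $M_{a,b}$.
\end{abstract}

\maketitle

\section{Introduction}

The standard polynomial of degree $k$ is
\[ s_k(x_1,\dots,x_k):=\sum_{\sigma\in\Sk_k}\e(\sigma)\,
   x_{\sigma(1)}\cdots x_{\sigma(k)}. \]
For an algebra $R$, let $\st(R)$ be the least $k$ such that $s_k$ vanishes
identically on $R$. Amitsur and Levitzki \cite{AL} computed this number for
matrices with commuting entries:

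\medskip
\textbf{\emph{Theorem:}} If $K$ is a nonzero commutative ring, then
$\st(M_n(K))=2n$.
\medskip

Kostant \cite{Kostant} related this result to the primitive cohomology classes
of $\gl(n)$. Rosset \cite{Rosset} reduced it to the equation $A^{2n}=0$ for one
matrix $A$ with anticommuting entries (see also \cite{Procesi}). Gi\'e, Pinczon
and Ushirobira \cite{GPU} showed that elementary properties of Chevalley's
transgression are enough to run Kostant's argument: the standard polynomial is
a contraction of a transgressed invariant, so relations among such forms give
polynomial identities. They obtained in this way a standard super identity for
$\mathfrak{osp}(1,2n)$.

Our purpose is to apply this idea to matrices over the Grassmann algebra $E^m$
on $m$ generators. The problem of computing $\st(M_n(E^m))$ was raised by
M\'arki, Meyer, Szigeti and van Wyk \cite{MMSW}. Frenkel \cite{Frenkel}
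improved their upper bound to
\[ \min\bigl\{\,2n(\lfloor m/2\rfloor+1),\
   2\lfloor (n^2+1)/2\rfloor+2\lfloor m/2\rfloor\,\bigr\}. \]
By counting signed Eulerian trails, Bal\'azs and M\'esz\'aros \cite{BM} found
the lower bound $4n-4+2\lfloor m/2\rfloor$. They proved that it is attained for
$m=2,3$, and conjectured that it is attained for all $n,m\ge2$
\cite[Conjecture 1.3]{BM}. Our main result supplies the missing upper bound.

\medskip
\textbf{THEOREM A:} Let $n,m\ge2$. Over any commutative ring, $M_n(E^m)$
satisfies the standard identity of degree $4n-4+2\lfloor m/2\rfloor$. Over a
field of characteristic zero,
\[ \st(M_n(E^m))=4n-4+2\lfloor m/2\rfloor. \]

The proof counts no trails. The theorem is first reduced to the identity
\[ (MA^2)^{2n-2}=0, \]
where $M$ has commuting entries and $A$ has anticommuting entries. The left
side factors into contractions of two translates of the transgression of the
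determinant. These translates are sums of volume forms of subspaces of
dimension $2n-1$. Any two of the subspaces have at least a plane in common, and
this forces the product to vanish.

The restriction on the characteristic in the last part of Theorem A is
necessary. By a theorem of Kemer \cite{Kemer93}, every PI-algebra of positive
characteristic satisfies a standard identity. This applies to $M_n(E)$, where
$E=E^\infty$, and we find the exact degree.

\medskip
\textbf{THEOREM B:} Over a field of characteristic $p>2$, and for all $n\ge1$,
\[ \st(M_n(E))=(2n-1)p+1. \]

The closest result that we know is that of Zalesskii and of Chang \cite{Chang},
according to which $M_n(K)$ satisfies the symmetric identity of degree $np$ in
characteristic $p$.

Besides $M_n(K)$ and $M_n(E)$, Kemer's list of verbally prime algebras in
characteristic zero \cite{Kemer91} contains the algebras $M_{a,b}(E)$, which
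correspond to the Lie superalgebras $\gl(a,b)$. The same tools apply to them.

\medskip
\textbf{THEOREM C:} Let $a\ge b\ge1$ and $m\ge1$. Over a field of
characteristic zero, $\st(M_{a,b}(E^m))=2(a+b)-2+2\lceil m/2\rceil$. Over a
field of characteristic $p>2$, $\st(M_{a,b}(E))=2(a-b)+2bp$.
\medskip

\noindent We claim no novelty for the elementary values $p+1$ for $E$ and $2p$
for $M_{1,1}(E)$. The only result from the literature on which the proofs rely
is the lower bound of \cite{BM}, which is stated in Section \ref{sec:main}.

\section{Notations}

\subsection{Even and odd matrices}

Throughout, $K$ is a commutative ring with unit, and it is a field whenever its
characteristic is specified. A ring $\Lambda=\Lambda_0\oplus\Lambda_1$ is
supercommutative if it is $\mathbb Z_2$-graded, $\Lambda_0$ is central, and
every element of $\Lambda_1$ has square zero. We call a matrix over $\Lambda$
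\emph{even} if all its entries lie in $\Lambda_0$, and \emph{odd} if they all
lie in $\Lambda_1$. An even $n\times n$ matrix $M$ has a determinant and an
adjugate $\adj M$. We write
\[ \det(1+tM)=\sum_{i=0}^n c_i(M)\,t^i, \qquad\text{so that}\quad
   c_{n-1}(M)=\Tr\adj M. \]

The entries of generic even and odd matrices generate a ring without
$\mathbb Z$-torsion. Hence an identity with integer coefficients between even
and odd matrices holds over every $\Lambda$ as soon as it holds for generic
matrices over $\CC$. When checking it, we may take the even matrices in
$GL_n(\CC)$, by density.

The first part of the next lemma is a form of Berezin's formula for the
superdeterminant. The second part is Rosset's argument.

\begin{lem}\label{lem:rosset}
Let $P,Q$ be odd $n\times n$ matrices. Then:
\begin{enumerate}
\item $\det(1-tPQ)\det(1-tQP)=1$;
\item $\det(1-tP^2)=1$, \ $\adj(-P^2)=P^{2n-2}$ \ and \ $P^{2n}=0$.
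\end{enumerate}
\end{lem}

\begin{proof}
We work over $\CC$. One has $\Tr (PQ)^j=-\Tr (QP)^j$ for $j\ge1$, and in
particular $\Tr P^{2j}=0$. The two determinant formulas follow from
$\det(1-tM)=\exp(-\sum_{j\ge1} t^j\Tr M^j/j)$. Therefore
$\adj(1-tP^2)=\sum_j t^jP^{2j}$, and it remains to compare the coefficients of
$t^{n-1}$ and of $t^n$.
\end{proof}

\subsection{Exterior algebras and inverses}

If $\Oc$ is a commutative ring, $\Oc\ex$ denotes the exterior algebra over
$\Oc$ on generators $\xi_{ij}$, $1\le i,j\le n$. The \emph{body} $\bar x$ of an
element or a matrix $x$ is obtained by setting all $\xi_{ij}$ equal to zero. A
square matrix is invertible if and only if its body is. In characteristic $p$,
the Frobenius map is additive on the even part, so
\begin{equation}\label{eq:frob}
x^p=\bar x^{\,p}\qquad\text{for every even element } x\in\Oc\ex.
\end{equation}

Let $T=\left(\begin{smallmatrix}T_1&T_2\\T_3&T_4\end{smallmatrix}\right)$ be a
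block matrix over any ring. If $T_4$ and the Schur complement
$S:=T_1-T_2T_4^{-1}T_3$ are invertible, then
\begin{equation}\label{eq:schur}
T^{-1}=\begin{pmatrix}0&0\\0&T_4^{-1}\end{pmatrix}
+\begin{pmatrix}1\\-T_4^{-1}T_3\end{pmatrix}S^{-1}
 \begin{pmatrix}1&-T_2T_4^{-1}\end{pmatrix}.
\end{equation}

\section{Matrices over Grassmann algebras}

Let $E^m$ be the $K$-algebra generated by $v_1,\dots,v_m$ with $v_i^2=0$ and
$v_iv_j=-v_jv_i$, and let $E=E^\infty$. For $n=a+b$, the subalgebra
$M_{a,b}(E^m)$ of $M_n(E^m)$ consists of the matrices whose two diagonal
blocks, of sizes $a$ and $b$, are even and whose other two blocks are odd.

\subsection{Standard super polynomials}

In any algebra, $s_k=0$ implies $s_{k+1}=0$. Moreover
$s_{2j+1}(x_1,\dots,x_{2j},1)=s_{2j}(x_1,\dots,x_{2j})$. This gives a familiar
fact:

\begin{lem}\label{lem:even}
If a nonzero unital algebra $R$ satisfies a standard identity, then $\st(R)$ is
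even.
\end{lem}

Let $k=r+q$. Call the indices $1,\dots,r$ even and the indices $r+1,\dots,k$
odd. For $\sigma\in\Sk_k$, let $\e_0(\sigma)$ and $\e_1(\sigma)$ be the signs
of the arrangements of the even and of the odd indices in the list
$\sigma(1),\dots,\sigma(k)$. The standard super polynomial of \cite{GPU}, with
$r$ even and $q$ odd arguments, is
\[ \Ac_{r,q}(X_1,\dots,X_k):=\sum_{\sigma\in\Sk_k}\e(\sigma)\e_1(\sigma)\,
   X_{\sigma(1)}\cdots X_{\sigma(k)}. \]
Let $X_1,\dots,X_k\in M_n(K)$, and let $w_1,\dots,w_k$ be monomials of $E^m$,
the first $r$ even and the others odd. Then
\begin{equation}\label{eq:envelope}
s_k(w_1X_1,\dots,w_kX_k)=w_1\cdots w_k\,\Ac_{r,q}(X_1,\dots,X_k).
\end{equation}

\subsection{Generic matrices}

Let $y_{ij}$ be commuting variables. The \emph{generic pair} of $M_n(E^m)$
consists of the odd matrix $A=(\xi_{ij})$ and the even matrix $B=(y_{ij})$,
over $K[y]\ex$. The generic pair of $M_{a,b}(E^m)$ is obtained by replacing
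with zero the off-diagonal blocks of $A$ and the diagonal blocks of $B$. In
both cases we put $U:=(1-B)^{-1}$ and $V:=(1+B)^{-1}$, which are matrices over
$K[[y]]$, and
\[ W_0:=U,\quad W_1:=UAV,\quad W_2:=UAVAU,\quad W_3:=UAVAUAV,\quad\dots \]
The part of $W_r$ of degree $q$ in the variables $y_{ij}$ is
\[ W_{r,q}=\sum_{q_0+\dots+q_r=q}B^{q_0}A(-B)^{q_1}AB^{q_2}\cdots
   A\bigl((-1)^rB\bigr)^{q_r}. \]

Let $\Fc$ be the zero ideal in characteristic zero, and the ideal generated by
the $y_{ij}^p$ in characteristic $p$. The sign $\equiv$ denotes congruence
modulo $\Fc$, entry by entry and degree by degree.

\begin{prop}\label{pr:criterion}
Let $R$ be $M_n(E^m)$ or $M_{a,b}(E^m)$, with $m\le\infty$. If $W_{r,q}=0$
whenever $r+q=k$ and $q\le m$, then $s_k$ is an identity of $R$. If $K$ is a
field, then $s_k$ is an identity of $R$ if and only if $W_{r,q}\equiv0$ for all
these $(r,q)$.
\end{prop}

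\begin{proof}
By multilinearity it suffices to use \eqref{eq:envelope} with matrix units
$X_i$. The product $w_1\cdots w_k$ is zero if $q>m$, and it can be made equal
to $v_1\cdots v_q$ otherwise. So $s_k$ is an identity if and only if, for all
$q\le m$, the polynomial $\Ac_{r,q}$ vanishes on the matrix units allowed in
$R$.

Let $N(\sigma)$ count the pairs in which an even index precedes an odd one in
$\sigma(1),\dots,\sigma(k)$. Then
\[ \e(\sigma)\e_1(\sigma)=(-1)^{rq}\,\e_0(\sigma)(-1)^{N(\sigma)}. \]
Thus $(-1)^{rq}\Ac_{r,q}$ is the polarization of $W_{r,q}$, skew symmetric in
the first $r$ arguments and symmetric in the others. Suppose that the first $r$
arguments are $e_{i_1j_1},\dots,e_{i_rj_r}$ and that $e_{ij}$ occurs $\mu_{ij}$
times among the last $q$. The value of $\Ac_{r,q}$ is zero if two of the first
$r$ arguments coincide. Otherwise it is $\pm\prod\mu_{ij}!$ times the
coefficient of $\xi_{i_1j_1}\cdots\xi_{i_rj_r}\prod y_{ij}^{\mu_{ij}}$ in
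$W_{r,q}$. In a field, $\prod\mu_{ij}!$ vanishes exactly when this monomial
lies in $\Fc$.
\end{proof}

\section{The transgression of the determinant}\label{sec:trans}

In this section $n\ge2$, and $A=(\xi_{ij})$ is the generic odd matrix over
$\CC\ex=\bigwedge\gl(n)^*$. For $Y\in\gl(n)$, the contraction $\iota_Y$ is the
odd derivation of $\CC\ex$ with $\iota_YA=Y$.

The differential of Lie algebra cohomology is given by $dA=-A^2$. Chevalley's
transgression \cite{Chevalley,GPU} sends a polynomial $F$ on $\gl(n)$ to
$\sum_{i,j}\xi_{ij}\,(\partial_{ij}F)(dA)$. For $F=\det$, the result is
$\Tr(A\adj(-A^2))=\Tr A^{2n-1}$. We shall need all the translates of this form.

\begin{defn}
For $M\in\gl(n)$, set
\[ \Gamma_M:=\adj(-AMA),\qquad \omega_M:=\Tr(A\,\Gamma_M). \]
\end{defn}

The entries of $\Gamma_M$ have degree $2n-2$, and $\omega_M$ has degree $2n-1$.
If $M$ is invertible, then $-AMA=-(AM)^2M^{-1}$, and Lemma \ref{lem:rosset}
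gives
\begin{equation}\label{eq:translate}
\Gamma_M=\frac{M(AM)^{2n-2}}{\det M},\qquad
\omega_M=\frac{\Tr(AM)^{2n-1}}{\det M},\qquad \det(AMA)=0.
\end{equation}

\begin{lem}\label{lem:contract}
For all $M,Y\in\gl(n)$, one has $\iota_Y\omega_M=(2n-1)\Tr(Y\Gamma_M)$.
\end{lem}

\begin{proof}
By density we may assume that $M$ is invertible. With $P=AM$,
\[ \iota_Y\Tr P^{2n-1}=\sum_{i=0}^{2n-2}(-1)^i\Tr(P^i\,YM\,P^{2n-2-i})
   =(2n-1)\Tr(YMP^{2n-2}), \]
because moving $P^i$ to the end of the trace produces a second sign $(-1)^i$.
Now use \eqref{eq:translate}.
\end{proof}

For column vectors $u,v\in\CC^n$, let $L(u,v)\subset\gl(n)^*$ be the span of
the entries of $Au$ and of $v^TA$. Its dimension is at most $2n-1$: in suitable
bases, these entries belong to one column and one row of $A$.

\begin{lem}\label{lem:rankone}
\begin{enumerate}
\item For every $M$ there are matrices $M_\nu$ of rank one and scalars
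$\lambda_\nu$ such that $\Gamma_M=\sum\lambda_\nu\Gamma_{M_\nu}$, and hence
$\omega_M=\sum\lambda_\nu\omega_{M_\nu}$.
\item If $M=uv^T$, then $\omega_M$ and the entries of $\Gamma_M$ belong to
$\bigwedge L(u,v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $l=n-1$, and expand the minor of $AMA$ with rows $i_1,\dots,i_l$ and
columns $j_1,\dots,j_l$. The sign of each permutation is absorbed when we
reorder the odd factors coming from the second $A$. The minor is therefore
\[ (-1)^{l(l-1)/2}\sum_{f,g\in\{1,\dots,n\}^l}
   \xi_{i_1f_1}\cdots\xi_{i_lf_l}\;\xi_{g_1j_1}\cdots\xi_{g_lj_l}\;T_M(f,g), \]
where
\[ T_M(f,g):=\sum_{\sigma\in\Sk_l}M_{f_1g_{\sigma(1)}}\cdots
   M_{f_lg_{\sigma(l)}}. \]
So $\Gamma_M$ depends linearly on the tensor $T_M$. This tensor is symmetric in
$f$ and in $g$ separately, that is, $T_M\in S^l\CC^n\otimes S^l\CC^n$. The
tensors $T_{uv^T}=l!\,u^{\otimes l}\otimes v^{\otimes l}$ span that space.

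(2) Write $L=L(u,v)$. Since $AMA=(Au)(v^TA)$, the entries of $\Gamma_M$ lie in
$\bigwedge L$. By Lemma \ref{lem:contract}, so does $\iota_{Y'}\omega_M$ for
every $Y'$. If $Y\in L^\perp$, it follows that
$\iota_{Y'}\iota_Y\omega_M=-\iota_Y\iota_{Y'}\omega_M=0$ for every $Y'$. As
$\iota_Y\omega_M$ has positive degree, it must be zero. This holds for all
$Y\in L^\perp$, so $\omega_M\in\bigwedge L$.
\end{proof}

We can now prove the quadratic relation on which Theorem A rests.

\begin{thm}\label{thm:quadratic}
For all $M,N\in\gl(n)$, one has $\omega_M\,\Gamma_N=0$. Consequently
\begin{equation}\label{eq:key}
\Tr(\Gamma_M)\,A^{2n-2}=0.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lem:rankone}(1), we may assume that $M=uv^T$ and $N=u'v'^T$.
Choose a plane containing $u,u'$ and a plane containing $v,v'$. In bases
adapted to these planes, $L(u,v)+L(u',v')$ is contained in the span of two
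columns and two rows of $A$. This span has dimension $4n-4$. By Lemma
\ref{lem:rankone}(2), the entries of $\omega_M\Gamma_N$ are elements of degree
$4n-3$ of its exterior algebra, so they vanish.

For $N=1$ this reads $\omega_MA^{2n-2}=0$. Apply the contraction $\iota_1$ by
the identity matrix. Since $\iota_1(A^2)=A-A=0$, we get
$(\iota_1\omega_M)A^{2n-2}=0$, which is \eqref{eq:key} by Lemma
\ref{lem:contract}.
\end{proof}

\section{Super identities for even and odd matrices}

\subsection{Identities over any ring}

\begin{thm}\label{thm:identity}
Let $n\ge2$. Let $U,V$ be even $n\times n$ matrices and $A$ an odd one, over any
supercommutative ring.
\begin{enumerate}
\item One has $(UAVA)^{2n-2}=0$.
\item If $A$ is block diagonal, with two blocks of sizes $a,b\ge1$, then
$(UA)^{2n-1}=0$.
\end{enumerate}
\end{thm}

\begin{proof}
We may take $A$ generic over $\CC$ and $U,V\in GL_n(\CC)$.

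(1) Since $UAVA=UV^{-1}(VA)^2$, and $VA$ is again a generic odd matrix, it is
enough to show that $(MA^2)^{2n-2}=0$ for $M\in GL_n(\CC)$. Lemma
\ref{lem:rosset}(1), with $P=MA$ and $Q=A$, gives
\[ \sum_{j\ge0}t^j(MA^2)^j=\frac{\adj(1-tMA^2)}{\det(1-tMA^2)}
   =\adj(1-tMA^2)\,\det(1-tAMA). \]
Both factors on the right have degree at most $n-1$ in $t$; for the second, this
is because $\det(AMA)=0$. Comparing the coefficients of $t^{2n-2}$, we obtain
\[ (MA^2)^{2n-2}=\adj(-MA^2)\,\Tr(\Gamma_M)
   =\Tr(\Gamma_M)\,A^{2n-2}\adj(M). \]
This is zero by \eqref{eq:key}.

(2) On block diagonal matrices, $L(u,v)$ restricts to a space of dimension at
most $(2a-1)+(2b-1)=2n-2$. By Lemma \ref{lem:rankone}, every $\omega_M$
restricts to zero. Hence $\Tr(AM)^{2n-1}=0$ for all $M$, by
\eqref{eq:translate}. Differentiating at $M=U$ in an arbitrary direction $N$
gives $(2n-1)\Tr\bigl((AU)^{2n-2}AN\bigr)=0$. Thus $A(UA)^{2n-2}=0$.
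\end{proof}

\subsection{Identities in characteristic $p$}

In this subsection $K$ has characteristic $p>2$, $n\ge1$, and $(A,B)$ is the
generic pair of $M_n(E)$. Let $B'$ be $B$ without its first row and column, and
put
\[ Z:=\begin{pmatrix}B&A\\A&-B\end{pmatrix},\qquad
   \delta:=\det B,\qquad \Delta:=\det B' \]
(so $\Delta=1$ if $n=1$). The first block row of $Z^k$ is
\begin{equation}\label{eq:row}
\Bigl(\ \sum_{r\text{ even}}W_{r,k-r}\ ,\ \sum_{r\text{ odd}}W_{r,k-r}\ \Bigr).
\end{equation}

\begin{lem}\label{lem:CH}
One has $\displaystyle\sum_{i=0}^n c_i(-B^2)^p\,Z^{2(n-i)p}=0$.
\end{lem}

\begin{proof}
Let $z$ be a variable and $D_\pm:=\det(z\pm B)$. These polynomials are monic in
$z$, and they are coprime, as one sees by specializing $B$ to $1$. The Schur
complement of $z+B$ in $z-Z$ is $S=z-B-A(z+B)^{-1}A$. It is an even matrix with
body $z-B$. By \eqref{eq:frob}, $(\det S)^p=D_-^p$, so
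\[ D_-^p\,S^{-1}=(\det S)^{p-1}\adj S. \]
By \eqref{eq:schur}, the only denominators in $D_-^p(z-Z)^{-1}$ are powers of
$D_+$. Exchanging the two blocks, the only denominators in $D_+^p(z-Z)^{-1}$ are
powers of $D_-$. Hence $H:=(D_+D_-)^p(z-Z)^{-1}$ is a polynomial matrix.

Write $H=\sum H_jz^j$. The coefficient of $z^j$ in $(D_+D_-)^p$ is the central
scalar matrix $H_{j-1}-ZH_j$, and $\sum_jZ^j(H_{j-1}-ZH_j)=0$. So $Z$ is a root
of $(D_+D_-)^p=\det(z^2-B^2)^p=\sum_i c_i(-B^2)^pz^{2(n-i)p}$.
\end{proof}

This already gives $Z^{2np}\equiv0$. To reach the exact degree, we shall divide
the identity by a power of $Z$. Note that $Z$ is invertible over
$K[y][1/\delta]\ex$.

\begin{lem}\label{lem:pole}
For $1\le j\le p-1$, the entries of $\delta^pZ^{-j}$ belong to $K[y]\ex$.
\end{lem}

\begin{proof}
Let $\Oc$ be the localization of $K[y]$ at the prime ideal $(\delta)$. Since
$\Oc\cap K[y][1/\delta]=K[y]$, it suffices to show that these entries belong to
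$\Oc\ex$. Say that a series in $K(y)[[z]]\ex$ is \emph{$l$-good} if its
coefficients of $z^0,\dots,z^l$ belong to $\delta^{-p}\Oc\ex$. The $l$-good
series form a bimodule over $\Oc[[z]]\ex$. As
$(z-Z)^{-1}=-\sum_{j\ge1}z^{j-1}Z^{-j}$, we must show that the entries of
$(z-Z)^{-1}$ are $(p-2)$-good.

Apply \eqref{eq:schur} to $z-Z$, taking the indices $1$ and $n+1$ as the first
block. The other diagonal block is invertible over $\Oc[[z]]\ex$, because
$\Delta$ is a unit of $\Oc$. It is therefore enough to treat the inverse of the
Schur complement
\[ S=\begin{pmatrix}f&\phi\\ \psi&g\end{pmatrix}\in M_2\bigl(\Oc[[z]]\ex\bigr). \]

Conjugating $Z$ by
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ amounts to changing
the sign of every $\xi_{ij}$. Conjugating it by
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ gives $-Z$. Both
conjugations respect our splitting of the indices. Hence $f,g$ are even,
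$\phi,\psi$ are odd, and
\[ g(z)=-f(-z),\qquad \psi(z)=\phi(-z). \]
In particular $\phi\psi$ is divisible by $z$, since $\phi(0)^2=0$.

The body of $f$ is $\det(z-B)/\det(z-B')$. Its value at $0$ is
$-\delta/\Delta$. Its derivative at $0$ equals $c_{n-1}(B)/\Delta$ modulo
$\delta$, so it is a unit of $\Oc$. As $p\ne2$, it follows that $f+g=zu$ with
$u$ a unit of $\Oc[[z]]\ex$.

By \eqref{eq:frob}, $f^p=-(\delta/\Delta)^p$ modulo $z^p$. Thus
$f^{-i}=f^{p-i}/f^p$ is $(p-1)$-good for $i=1,2$, and so is $g^{-i}$. From
\[ \frac{z}{fg}=\frac1u\Bigl(\frac1f+\frac1g\Bigr),\qquad
   \frac{z}{f^2g}=\frac1u\Bigl(\frac1{f^2}+\frac1{fg}\Bigr),\qquad
   \frac{z}{fg^2}=\frac1u\Bigl(\frac1{fg}+\frac1{g^2}\Bigr) \]
we see in turn that $1/(fg)$, $z/(f^2g)$ and $z/(fg^2)$ are $(p-2)$-good. The
same is then true of all entries of
\[ S^{-1}=\begin{pmatrix}
   1/f+\phi\psi/(f^2g)&-\phi/(fg)\\
   -\psi/(fg)&1/g+\psi\phi/(fg^2)\end{pmatrix}. \qedhere \]
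\end{proof}

The last lemma will serve for the lower bounds. Its proof by antidiagonal terms
is a standard device in the theory of Frobenius splittings; see \cite{Knutson}.

\begin{lem}\label{lem:initial}
The polynomial $\Delta^2\,\delta^{p-1}c_{n-1}(B)^{p-1}$ is not in $\Fc$. In
particular, $\Delta\,\delta^{p-1}\notin\Fc$.
\end{lem}

\begin{proof}
Give $y_{ij}$ the weight $(i+j)^2$. By the rearrangement inequality, the
antidiagonal term of a minor is its only term of least weight. Among the
principal minors of size $n-1$, this weight is smallest for the indices
$1,\dots,n-1$, and only for them. So $c_{n-1}(B)$, $\delta$ and $\Delta$ each
have a unique term of least weight, namely
\[ \pm\prod_{i+j=n}y_{ij},\qquad \pm\prod_{i+j=n+1}y_{ij},\qquad
   \pm\prod_{i+j=n+2}y_{ij}. \]
These have no variable in common. The term of least weight of our polynomial
therefore has all its exponents in $\{0,2,p-1\}$, and $2<p$.
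\end{proof}

\section{The Amitsur--Levitzki theorem for $M_n(E^m)$}\label{sec:main}

Theorems A and B are contained in the following statement.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item Let $n\ge2$, $2\le m<\infty$ and $h=\lfloor m/2\rfloor$. Then
$s_{4n-4+2h}$ is an identity of $M_n(E^m)$. One has $\st(M_n(E^m))=4n-4+2h$ in
characteristic zero, and also in characteristic $p\ge n+h$.
\item Let $n\ge1$. In characteristic $p>2$, one has
$\st(M_n(E^m))\le(2n-1)p+1$ for all $m\le\infty$, with equality if
$m\ge(2n-1)p-1$.
\end{enumerate}
\end{thm}

For $m=2,3$, part (1) gives back the identity $s_{4n-2}=0$ of
\cite[Theorem 1.2]{BM}. The lower bound in part (1) is due to Bal\'azs and
M\'esz\'aros, who prove the following.

\begin{prop}[{\cite[Theorems 1.1 and 3.1]{BM}}]\label{pr:BM}
Let $n\ge2$ and $h\ge1$. There are $4n-5+2h$ elements of $M_n(E^{2h})$ on which
the standard polynomial takes a value having an entry $\pm C\,v_1\cdots v_{2h}$.
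Here $C=((h+1)!)^2$ if $n=2$, and $C=\frac23\,h\,(h+n-1)!\,h!$ if $n\ge3$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Apply Theorem \ref{thm:identity}(1) over $K[[y]]\ex$, with $U=(1-B)^{-1}$
and $V=(1+B)^{-1}$. It shows that $W_r=0$ for all $r\ge4n-4$. If $r+q=4n-4+m$
and $q\le m$, then $r\ge4n-4$. By Proposition \ref{pr:criterion}, $s_{4n-4+m}$
is an identity. By Lemma \ref{lem:even}, so is $s_{4n-4+2h}$. In the stated
characteristics the integer $C$ of Proposition \ref{pr:BM} is nonzero in $K$, so
this degree is the least one.

(2) Multiply the identity of Lemma \ref{lem:CH} by $Z^{-(p-1)}$. This gives
\[ Z^{(2n-1)p+1}=-\sum_{i=1}^{n-1}c_i(-B^2)^p\,Z^{(2n-2i-1)p+1}
   \ \pm\ \delta^p\cdot\bigl(\delta^pZ^{-(p-1)}\bigr). \]
The ideal $\Fc$ contains the $p$-th power of every polynomial in the $y_{ij}$
without constant term. The last bracket is polynomial by Lemma \ref{lem:pole}.
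Hence $Z^{(2n-1)p+1}\equiv0$, and the upper bound follows from \eqref{eq:row}
and Proposition \ref{pr:criterion}.

For the lower bound, we show that $W_{1,q}\not\equiv0$ when $q=(2n-1)p-1$. The
coefficient of $\xi_{11}$ in the $(1,1)$ entry of $W_1$ is $U_{11}V_{11}$. By
Cramer's rule and the congruences $\det(1\pm B)^p\equiv1$,
\[ U_{11}V_{11}\equiv\det(1-B')\det(1+B')\,G,\qquad
   G:=\det(1-B)^{p-1}\det(1+B)^{p-1}. \]
Expand $G$ into products of $2p-2$ factors $c_i=c_i(B)$, $0\le i\le n$. A
product that contains $c_n=\delta$ at least $p$ times lies in $\Fc$. Every other
product has degree at most $(2n-1)(p-1)$, with equality only for
$\delta^{p-1}c_{n-1}^{p-1}$. The coefficient of this last product in $G$ is its
coefficient in $(\delta^2-c_{n-1}^2)^{p-1}$, namely
$\pm\binom{p-1}{(p-1)/2}=\pm1$ in $K$.

Since $q=(2n-1)(p-1)+2(n-1)$, the part of degree $q$ of $U_{11}V_{11}$ is
congruent to $\pm\Delta^2\delta^{p-1}c_{n-1}^{p-1}$. This is not in $\Fc$, by
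Lemma \ref{lem:initial}. So $s_{(2n-1)p}$ is not an identity when $m\ge q$.
\end{proof}

\begin{rem}
In characteristic $2$ the algebra $E^m$ is commutative, and the least degree is
$2n$. In characteristic $p>2$, Theorem \ref{thm:main} leaves aside the values of
$m$ with $p<n+\lfloor m/2\rfloor$ and $m<(2n-1)p-1$. Both upper bounds hold
there, but we do not know whether the smaller one is always attained.
\end{rem}

\section{The Amitsur--Levitzki theorem for $M_{a,b}(E^m)$}

From now on $a\ge b\ge1$, $n=a+b$ and $d=a-b$. We prove Theorem C in the
following form.

\begin{thm}\label{thm:ab}
\begin{enumerate}
\item For $1\le m<\infty$, the algebra $M_{a,b}(E^m)$ satisfies the standard
identity of degree $2n-2+2\lceil m/2\rceil$. In characteristic zero this degree
is the least one.
\item In characteristic $p>2$, one has $\st(M_{a,b}(E^m))\le 2d+2bp$ for all
$m\le\infty$, with equality if $m\ge2bp-2$.
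\end{enumerate}
\end{thm}

Let $(A,B)$ be the generic pair of $M_{a,b}(E^m)$. Write
$B=\left(\begin{smallmatrix}0&B_1\\B_2&0\end{smallmatrix}\right)$ and
$J=\diag(1_a,-1_b)$. The matrix $J$ commutes with $A$ and anticommutes with $B$.
Hence $V=JUJ$, and
\begin{equation}\label{eq:J}
W_r=(UAJ)^r\,U\,J^r.
\end{equation}
Put $Y:=B+AJ$. By \eqref{eq:J}, the part of $Y^k$ of degree $r$ in the
$\xi_{ij}$ is $W_{r,k-r}J^r$.

\begin{lem}\label{lem:zero}
Let $K$ be a field. Over $K(y)((z))\ex$, the matrix $(z-Y)^{-1}$ has a pole of
order at most $2d$ at $z=0$.
\end{lem}

\begin{proof}
The matrix $B_2B_1$ is invertible over $K(y)$, so
$K(y)^a=\ker B_2\oplus\operatorname{im}B_1$. After a change of basis commuting
with $J$, we have $B=\diag(0_d,B^\circ)$ with $B^\circ$ invertible. If $d=0$,
then $Y$ is invertible and there is no pole.

Otherwise, let $S(z)$ be the $d\times d$ Schur complement in $z-Y$. It has
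entries in $K(y)[[z]]\ex$, and its body is $z1_d$. Changing the sign of every
$\xi_{ij}$ turns $Y$ into $-JYJ$, and $J$ is the identity on the first $d$
coordinates. So this change of sign turns $S(0)$ into $-S(0)$, which means that
$S(0)$ is odd. Therefore $S=N(z-P)$, where $N$ is even with body $1$ and $P$ is
odd, both over $K(y)[[z]]\ex$. Since $P^{2d}=0$ by Lemma \ref{lem:rosset},
\[ S^{-1}=\sum_{i=0}^{2d-1}z^{-i-1}P^iN^{-1}. \]
We conclude by \eqref{eq:schur}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ab}]
(1) By \eqref{eq:J} and Theorem \ref{thm:identity}(2), $W_r=0$ for $r\ge2n-1$.
So $s_{2n-1+m}$ is an identity, and Lemma \ref{lem:even} gives the upper bound.

For the lower bound, set all variables equal to zero except $x=y_{a,a+1}$,
$x'=y_{a+1,a}$, the $\xi_{ii}$, and the $\xi_{i,i+1}$ with $i\ne a$. There
remain $2n-2$ odd variables, and each of them occurs in every term of the
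$(1,n)$ entry of $W_{2n-2}$. Their order is forced, except for that of
$\xi_{aa}$ and $\xi_{a+1,a+1}$. On the indices $a,a+1$ we have
\[ U=\frac1{1-xx'}\begin{pmatrix}1&x\\x'&1\end{pmatrix},\qquad
   V=\frac1{1-xx'}\begin{pmatrix}1&-x\\-x'&1\end{pmatrix}. \]
Up to sign, the coefficient of the product of the odd variables is thus
\[ U_{aa}V_{a,a+1}U_{a+1,a+1}-U_{a,a+1}V_{a+1,a}U_{a,a+1}
   =\frac{-x}{(1-xx')^2}. \]
In characteristic zero this series has a nonzero term in every odd degree $q$.
Taking $q=2\lceil m/2\rceil-1\le m$, we see that $s_{2n-3+2\lceil m/2\rceil}$ is
not an identity.

(2) Consider Lemma \ref{lem:pole} with $j=1$, and separate the degrees in the
odd variables. It says that $(\det C)^p\,C^{-1}(PC^{-1})^r$ is polynomial in the
entries of a generic even matrix $C$ and a generic odd matrix $P$, for every
$r$. Substitute $C=1-tB$ and $P=tAJ$, and sum over $r$. We find that
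\[ H(t):=\det(1-tB)^p\,(1-tY)^{-1} \]
is a polynomial in $t$. Now $\det(1-tB)=\det(1-t^2B_2B_1)$ has degree $2b$, and
$(1-tY)^{-1}=z(z-Y)^{-1}$ with $z=1/t$. By Lemma \ref{lem:zero}, $H$ has degree
at most $2bp+2d-1$. Since $H(t)\equiv\sum_kt^kY^k$, we get $Y^{2bp+2d}\equiv0$.
Proposition \ref{pr:criterion} gives the upper bound.

For the lower bound, set all odd variables equal to zero except $\xi_{ii}$ and
$\xi_{i,i+1}$ for $i\le d$, and set $y_{ij}=0$ if $i\le d$ or $j\le d$. What
remains of $B_1,B_2$ is a pair $C_1,C_2$ of generic $b\times b$ matrices. The
$(1,d+1)$ entry of $W_{2d}$ is the product of the $2d$ odd variables with
\[ \bigl((1-C_1C_2)^{-1}\bigr)_{11}\equiv
   \adj(1-C_1C_2)_{11}\,\det(1-C_1C_2)^{p-1}. \]
The part of degree $2bp-2$ of the right side is
\[ \pm\sum_{l=1}^b\adj(C_2)_{1l}\,\adj(C_1)_{l1}\,(\det C_1\det C_2)^{p-1}. \]
Different summands have different degrees in the columns of $C_1$, so they have
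no monomial in common. The summand $l=1$ is not in $\Fc$, by Lemma
\ref{lem:initial} applied to each of the independent matrices $C_1$ and $C_2$.
Hence $s_{2d+2bp-2}$ is not an identity when $m\ge2bp-2$, and Lemma
\ref{lem:even} completes the proof.
\end{proof}

\begin{rem}
It is observed in \cite{GPU} that no standard super polynomial vanishes on the
whole of $\gl(a,b)$. The proof of Theorem \ref{thm:ab}(1) shows that
$\Ac_{r,q}$ does vanish on $\gl(a,b)$, for every $q$, as soon as the number $r$
of even arguments is at least $2(a+b)-1$. It also shows that this number cannot
be lowered.
\end{rem}

\end{document}
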